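\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand\Section[1]{\section{\bf #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A formula for the three-factor product]{A direct formula for the three-factor product of mutually orthogonal latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dukes and Ling showed that a product of three families of mutually orthogonal latin squares, or MOLS, can have one more square than the Kronecker product provides. Their proof passes through two applications of a construction of Rees for resolving transversal designs. We give a short proof from the definitions. In terms of orthogonal arrays, we keep all columns of the ordinary direct product but one, and write down two new columns in its place. No resolution of a design is needed.
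\end{abstract}

\maketitle
\hrule

\Section{Introduction}

A \emph{latin square} of \emph{order} $n$ is an $n\times n$ array on $n$ symbols in which no symbol is repeated in a row or in a column. Two such squares are \emph{orthogonal} if a cell is determined by the two symbols they place in it. Squares which are orthogonal in pairs are called \emph{mutually orthogonal latin squares}, or MOLS, and $N(n)$ stands for the largest number of MOLS of order $n$. By convention, $N(1)=\infty$.

Finite fields give $N(q)=q-1$ when $q$ is a prime power, and Kronecker products of squares give $N(mn)\ge\min\{N(m),N(n)\}$. These two facts are the source of the following classical bound \cite{MacNeish}.

\begin{thm}[MacNeish]
If $q_1,\dots,q_\ell$ are prime powers, then $N(q_1\cdots q_\ell)\ge \min_i q_i-1$.
\end{thm}

This is far from the truth in general, since $N(n)$ tends to infinity \cite{CES}, but it can be hard to beat at a given order. Dukes and Ling \cite{DL} found that with three factors the smallest one may be credited with an extra square:
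$$N(abc)\ge\min\{N(a)+1,N(b),N(c)\}\qquad\text{for } a\le b\le c.$$
This raised eight entries of the MOLS table in \cite{Handbook}. Their proof relies on a product construction of Rees \cite{Rees-prod,Rees-ttd}, whose ingredients are a transversal design resolved into classes of various multiplicities and a second design carrying suitable `group partitions'. They apply it once, regroup the resulting classes, and apply it again.

Here we obtain the same theorem from a single formula. The proof uses neither Rees's construction nor any of the auxiliary structures above. It does owe two ideas to the earlier work. Shifting the symbols of one factor by amounts that depend on another factor is Rees's device, and the enlargement of sets of size $a$ to size $b$ in \eqref{cycles} below is a counterpart of the regrouping step of Dukes and Ling.

\Section{Orthogonal Arrays and the Formula}

We work with orthogonal arrays in place of squares. An \emph{orthogonal array} OA$(k,n)$ has $n^2$ rows and $k$ columns, each column having its own alphabet of $n$ symbols, and satisfies one condition: \emph{a row is determined by its entries in any two columns}. By counting, any two columns then show each ordered pair of symbols exactly once. Reading two columns as the coordinates of a cell and the others as the symbols in that cell, we see that $m\ge0$ MOLS of order $n$ are the same thing as an OA$(m+2,n)$.

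Write $[n]=\{0,1,\dots,n-1\}$, and let $u \bmod n$ denote the remainder of $u$ in $[n]$. Given positive integers $a\le b\le c$, let $\pi$ be the permutation of $[a]\times[c]$ with the $a$ disjoint cycles
\begin{equation}\label{cycles}
\big((0,j),(1,j),\dots,(a-1,j),\ (j,a),(j,a+1),\dots,(j,b-1)\big),\qquad j\in[a],
\end{equation}
and with all other points fixed. For $(a,b,c)=(3,5,6)$, marking each point with the number $j$ of its cycle gives the picture
$$\begin{array}{|ccc|cc|c|}
\hline
0&1&2&0&0&\cdot\\
0&1&2&1&1&\cdot\\
0&1&2&2&2&\cdot\\
\hline
\end{array}\ .$$
Each cycle in \eqref{cycles} has length $b$ and begins by running through $[a]\times\{j\}$ in order. So
\begin{equation}\label{pi}
\pi^b=\mathrm{id}\qquad\text{and}\qquad \pi^{v-u}(u,j)=(v,j)\quad\text{for all } u,v,j\in[a].
\end{equation}

\begin{cons}\label{formula}
Let $a\le b\le c$ and $k\ge2$. Take an OA$(k,a)$ on $[a]$ with rows $x=(x_1,\dots,x_k)$, an OA$(k+1,b)$ on $[b]$ with rows $y=(y_0,\dots,y_k)$, and an OA$(k+1,c)$ on $[c]$ with rows $z=(z_0,\dots,z_k)$. For each triple $(x,y,z)$ of rows, put
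$$s=(x_2+z_0)\bmod c,\qquad
t=\begin{cases} x_2&\text{if } s<a,\\ x_1&\text{if } s\ge a,\end{cases}$$
and
\begin{align*}
w_0&=\big(y_0,\ \pi^{y_1}(x_1,s)\big),\\
w_1&=\big((x_1+z_0)\bmod a,\ \ (y_1+x_1-t)\bmod b,\ \ z_1\big),\\
w_i&=(x_i,y_i,z_i)\qquad\text{for } 2\le i\le k.
\end{align*}
Then the rows $(w_0,\dots,w_k)$ form an OA$(k+1,abc)$.
\end{cons}

\begin{proof}
There are $(abc)^2$ triples, and each column has an alphabet of size $abc$. We must recover $(x,y,z)$ from any two of the entries $w_i$. For two entries with indices at least $2$ this is immediate, since we are given two entries of each of $x$, $y$ and $z$. Three cases remain, in which $2\le i\le k$.

\smallskip
\emph{From $w_0$ and $w_i$.} The entries $y_0,y_i$ give $y$. Undoing $\pi^{y_1}$ gives $x_1$ and $s$. Then $x_1,x_i$ give $x$, hence $z_0=(s-x_2)\bmod c$, and $z_0,z_i$ give $z$.

\smallskip
\emph{From $w_1$ and $w_i$.} The entries $z_1,z_i$ give $z$, so the first coordinate of $w_1$ gives $x_1$. Then $x_1,x_i$ give $x$. Now $s$ and $t$ are known, so the second coordinate of $w_1$ gives $y_1$, and $y_1,y_i$ give $y$.

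\smallskip
\emph{From $w_0$ and $w_1$.} Write $w_1=(d,e,z_1)$ and apply $\pi^{-e}$ to the pair $\pi^{y_1}(x_1,s)$ in $w_0$. Since $\pi^b=\mathrm{id}$, the result is
$$\pi^{t-x_1}(x_1,s)=(t,s),$$
where the equality holds by \eqref{pi} if $s<a$, and because $t=x_1$ if $s\ge a$. Thus we know $s$ and $t$.
\begin{itemize}
\item If $s<a$, then $x_2=t$, $z_0=(s-x_2)\bmod c$ and $x_1=(d-z_0)\bmod a$.
\item If $s\ge a$, then $x_1=t$. As $0\le x_2+z_0<a+c\le s+c$, we have $x_2+z_0=s$ as integers. Hence $x_2=(x_1+s-d)\bmod a$ and $z_0=s-x_2$.
\end{itemize}
Either way we have found $x_1,x_2,z_0$, and with them $y_1=(e-x_1+t)\bmod b$. Since $y_0$ and $z_1$ were given, we know two entries of each of $x$, $y$ and $z$.
\end{proof}

The theorem of \cite{DL} follows at once.

\begin{thm}[Dukes and Ling]\label{triple}
If $a\le b\le c$ are positive integers, then
$$N(abc)\ge\min\{N(a)+1,N(b),N(c)\}.$$
\end{thm}

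\begin{proof}
Let $m$ be any positive integer not exceeding the right side. Then an OA$(m+1,a)$, an OA$(m+2,b)$ and an OA$(m+2,c)$ all exist. Construction~\ref{formula} with $k=m+1$ turns them into an OA$(m+2,abc)$.
\end{proof}

\begin{cor}[\cite{DL}]
If $p\le q\le r$ are prime powers, then $N(pqr)\ge p$.
\end{cor}

\begin{proof}
For $p<q$, use Theorem~\ref{triple}. For $p=q<r$, MacNeish's bound is already $\min\{p^2-1,r-1\}\ge p$. For $p=q=r$, the order is a prime power and $N(p^3)=p^3-1\ge p$.
\end{proof}

For instance, the factorization $936=8\times9\times13$ gives $N(936)\ge8$. We illustrate the formula on a smaller case, a counterexample to Euler's conjecture that Rees had also reached by his method (see \cite{DL}).

\begin{ex}
Let $(a,b,c)=(2,3,3)$ and $k=3$, so that
$$\pi=\big((0,0),(1,0),(0,2)\big)\,\big((0,1),(1,1),(1,2)\big).$$
Define the three ingredients by $x_1=x_2+x_3$ modulo $2$, and by
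$$y_0=y_2+y_3,\quad y_1=y_2+2y_3,\quad z_0=z_2+z_3,\quad z_1=z_2+2z_3$$
modulo $3$. Placing $w_0$ and $w_1$ in row $(x_2,y_2,z_2)$ and column $(x_3,y_3,z_3)$ produces two orthogonal latin squares of order $18$.

In row $(1,2,0)$ and column $(1,0,2)$, say, we have $x_1=0$, $y_0=y_1=z_0=2$ and $z_1=1$. Then $s=0$ and $t=1$, so the two symbols are $w_0=(2,(0,2))$ and $w_1=(0,1,1)$. To go back, compute $(t,s)=\pi^{-1}(0,2)=(1,0)$. Since $s<2$, this gives in turn $x_2=1$, $z_0=2$, $x_1=0$ and $y_1=2$, which together with $y_0$ and $z_1$ locate the cell.
\end{ex}

We end with two remarks. First, the formula shows where the extra square comes from. The smallest array is one column short, so its entry $x_1$ is made to serve in both $w_0$ and $w_1$, and only this pair of columns has to be repaired. The shifts $x_2+z_0$ and $x_1+z_0$ accomplish this as long as the first sum does not wrap around modulo $c$. A wrap forces $s<a$, and the permutation $\pi$ takes care of those values of $s$. The hypothesis $a\le b\le c$ is what lets its cycles fit.

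Second, very little of the Kronecker product is disturbed. If $m\ge2$ and we index cells by $w_2$ and $w_3$, then the columns $w_4,\dots,w_{m+1}$ are ordinary triple Kronecker products. So all but two of the $m$ squares in Theorem~\ref{triple} can be taken to be MacNeish's.

\begin{thebibliography}{9}

\bibitem{CES}
S.~Chowla, P.~Erd\H{o}s and E.G.~Straus, On the maximal number of pairwise orthogonal Latin squares of a given order. \emph{Canad. J. Math.} 12 (1960), 204--208.

\bibitem{Handbook}
C.J.~Colbourn and J.H.~Dinitz, eds., \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, Boca Raton, 2007.

\bibitem{DL}
P.J.~Dukes and A.C.H.~Ling, A three-factor product construction for mutually orthogonal latin squares. \emph{J. Combin. Des.} 23 (2015), 229--232; arXiv:1401.1466.

\bibitem{MacNeish}
H.F.~MacNeish, Euler squares. \emph{Ann. of Math.} 23 (1922), 221--227.

\bibitem{Rees-prod}
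R.S.~Rees, Two new direct product-type constructions for resolvable group-divisible designs. \emph{J. Combin. Des.} 1 (1993), 15--26.

\bibitem{Rees-ttd}
R.S.~Rees, Truncated transversal designs: a new lower bound on the number of idempotent MOLS of side $n$. \emph{J. Combin. Theory Ser. A} 90 (2000), 257--266.

\end{thebibliography}

\end{document}
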